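\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\St}{St}

\title{\bf The Scattering Problem for $N$ Bodies with Strong Forces in Dimension $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ bodies of arbitrary masses move in $\R^d$, $d\ge3$, under attractive pair potentials that are at least as singular as $r^{-2}$ at collisions and decay at least like $r^{-1}$. Fix any incoming velocities that are pairwise distinct. We prove that all outgoing velocities with the same energy and momentum, outside a closed set of measure zero, are attained by infinitely many collision-free solutions. Thus every scattered beam has dense image, which answers a question of Maderna--Venturelli and Montgomery for these potentials. They include $r^{-\alpha}$ with $\alpha\ge2$, and Newton's potential with a strong core of arbitrarily short range.

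The proof follows the min-max and blow-down scheme of Liu, Zhang and Zhou for geodesic lines in asymptotically conical manifolds. Our sweep-outs come from the exponential growth of the loop space homology of the configuration space. A monotonicity argument controls the formation of clusters, so that an escaping sequence of min-max geodesics blows down to a point billiard trajectory. Such trajectories exist only for an exceptional set of velocities.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N\ge2$ bodies with masses $m_i>0$ in $\R^d$. Let
$$E=\Big\{x\in(\R^d)^N:\sum m_ix_i=0\Big\},\qquad \la x,y\ra=\sum m_i\,x_i\cdot y_i,$$
and let $\Delta$ be the union of the collision subspaces $\Delta_{ik}=\{x_i=x_k\}$. The equation of motion on $M=E\setminus\Delta$ is
\begin{equation}\label{newton}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{i<k}f_{ik}(r_{ik}),\qquad r_{ik}=|x_i-x_k|.
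\end{equation}
Write $S$ for the unit sphere of $E$ and $S^*=S\setminus\Delta$. For $a,b\in S^*$ and $h>0$, a solution $x:\R\to M$ \emph{scatters $a$ to $b$} at energy $h$ if
$$\lim_{t\to-\infty}\dot x(t)=\sqrt{2h}\,a,\qquad \lim_{t\to+\infty}\dot x(t)=\sqrt{2h}\,b .$$
The solutions with given $h$ and $a$ form a \emph{beam}, and the vectors $b$ that occur form its \emph{image}.

The study of such hyperbolic motions goes back to Chazy \cite{Ch}. For the Newtonian potential, Maderna and Venturelli asked which pairs $(a,b)$ occur \cite[Question 2]{MV09}, and whether these pairs are dense \cite{MV26}; see also \cite[Section 6]{MV20}. Whether a beam has dense image is the last of the four questions in Montgomery's book \cite{Mon}. One end of a motion can be prescribed freely \cite{MV20,PT}. For two ends, Duignan, Moeckel, Montgomery and Yu obtained the following by perturbation from infinity.

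\begin{thm}[\cite{DMMY}]
For the Newtonian potential and generic $a\in S^*$, the image of the beam has nonempty interior in $S$.
\end{thm}

Global results concern simpler systems. Felmer and Tanaka \cite{FT} treated one strong force centre. For several fixed Newtonian centres see \cite{Kn,BBD}, for the restricted problem see \cite{CY}, and for the isosceles problem see \cite{Moe}. The closest work is that of Lie and Yu \cite{LY}, on scattering in the \emph{planar} $N$-body problem with homogeneous strong force potentials. In the plane, paths of configurations have braid types, and one can minimise within a type. For $d\ge3$ the space $M$ is simply connected and this method is unavailable. We know of no earlier density result for $N\ge3$ interacting bodies in dimension $d\ge3$.

We assume that each $f=f_{ik}$ is smooth and positive on $(0,\infty)$ and that, for some $c_0>0$,
\begin{itemize}
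\item[(F1)] $f(r)\ge c_0r^{-2}$ for $r\le1$;
\item[(F2)] $-rf'(r)\ge c_0f(r)$ for all $r$;
\item[(F3)] $f(r)+r|f'(r)|+r^2|f''(r)|\le (c_0r)^{-1}$ for $r\ge1$.
\end{itemize}
Condition (F1) is a strong force condition in the sense of Gordon \cite{Go}. In Section \ref{s21} we define a compact set $\cR\subset S\times S$ of \emph{resonant pairs}. It depends on $N$, $d$ and the masses, but not on the potential.

\begin{thm}\label{main}
Let $d\ge3$ and $N\ge2$, let the masses be arbitrary, and assume {\rm(F1)--(F3)}.
\begin{itemize}
\item[\rm(i)] For every $a\in S^*$, the set $\{b\in S^*:(a,b)\in\cR\}$ has measure zero in $S$.
\item[\rm(ii)] If $a,b\in S^*$ and $(a,b)\notin\cR$, then for every $h>0$ infinitely many solutions of \eqref{newton}, distinct up to time translation, scatter $a$ to $b$ at energy $h$.
\end{itemize}
In particular, the image of every beam contains an open dense subset of $S$ of full measure.
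\end{thm}

The estimates in the proof also reach some weak forces.

\begin{thm}\label{weak}
Let $d\ge3$, fix the masses, and let $\mathcal K\subset S^*\times S^*$ be compact. There is $\alpha_0<2$ with the following property. If $f_{ik}=m_im_kr^{-\alpha}$ with $\alpha_0<\alpha<2$, then for every $(a,b)\in\mathcal K\setminus\cR$ and $h>0$ some collision-free solution scatters $a$ to $b$ at energy $h$.
\end{thm}

\begin{rem}
(i) Theorem \ref{main} applies to $f_{ik}=m_im_kf$ when $f=r^{-\alpha}$ with $\alpha\ge2$. This includes the gravitational kernel $r^{2-d}$ of $\R^d$ for $d\ge4$. It also applies to the Manev potential $r^{-1}+\varepsilon r^{-2}$ and the Schwarzschild potential $r^{-1}+\varepsilon r^{-3}$ for every $\varepsilon>0$, and to suitable potentials that equal $r^{-1}$ for all $r\ge\varepsilon$.

(ii) We do not prove density for the unmodified potential $r^{-1}$. We also make no claim about resonant pairs, and we do not expect them to be unattainable. For $N=2$ the only resonant pairs are those with $b=a$.
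\end{rem}

Section \ref{s2} studies the cone that appears after blowing down, and Section \ref{s3} the Jacobi--Maupertuis metric. Section \ref{s4} constructs the min-max geodesic segments. Section \ref{s5} passes to the limit and proves both theorems.

\subsection{Ideas of the proof of Theorem \ref{main}}

Solutions of energy $1/2$ are geodesics of the metric $g=(1+2U)\la\cdot,\cdot\ra$ on $M$. We look for a geodesic line with prescribed ends as a limit of segments from $-Ra$ to $Rb$. Shortest segments generally drift to infinity as $R\to\infty$.

Liu, Zhang and Zhou \cite{LZZ}, extending work of Carlotto and De Lellis \cite{CD}, deal with this difficulty in asymptotically conical manifolds. They choose a family of curves that is forced to sweep across the apex, so that the min-max length is close to $2R$. They then blow down and compare with the geodesics of the cone to keep the min-max segments near the apex. We take this scheme from them. They mention the Jacobi--Maupertuis metric as a motivation, but their theorem does not apply to it. Our metric is not asymptotically conical along $\Delta$, its limit cone is flat, and it may have bounded geodesics.

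\emph{Step 1. Find the sweep-outs.} Paths of bounded length in $S^*$ see only the topology of clusters of at most $N-1$ bodies. Their homology therefore grows more slowly than that of the whole path space. A class that they miss plays the role of the sweep-out in \cite{LZZ}.

\emph{Step 2. Bound the min-max value and exclude twisting.} For such a class, the min-max length differs from that of the two radial segments by a bounded amount. Every path this short is nearly radial, except at the scale of its closest approach to the origin.

\emph{Step 3. Select good segments.} After rescaling, the energy functional is monotone in $R$, and its derivative is the virial integral of the solution. This lets us choose segments on which clusters do not persist.

\emph{Step 4. Blow down.} If the selected segments escape, they converge after rescaling to a billiard trajectory, and $(a,b)$ is resonant. Otherwise they converge to the desired solution. The resonant pairs are the analogue of the excluded opening angles in \cite{LZZ}.

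\begin{rem}
Several other ingredients have known sources. Loop space homology was used for periodic $N$-body orbits by Bahri and Rabinowitz \cite{BR}. Estimating the homology of short paths through broken paths goes back to Gromov \cite{Gr}. Step 3 is an instance of Struwe's monotonicity trick \cite{St88}. The limit objects in Step 4 are versions of the broken geodesics of Vasy \cite{Va} and the point billiards of F\'ejoz, Knauf and Montgomery \cite{FKM}; we prove the facts about them that we need.
\end{rem}

\subsection{Notations}

Rescaling time replaces $U$ by $U/2h$ and preserves (F1)--(F3), so from now on $h=1/2$. We write $|\cdot|$ for the mass norm on $E$, and use the following notation.
\begin{center}
\begin{tabular}{ll}
$V(x)=-\la x,\nabla U(x)\ra$ & the virial\\
$\ell_g(\gamma)$ & the length of $\gamma$ in the metric $g$\\
$\ang(\gamma)$ & the length of $\gamma/|\gamma|$ in $S$\\
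$\cC$ & the space of $W^{1,2}$ paths $[0,1]\to M$ from $-a$ to $b$\\
$E_z$ & the intersection of all $\Delta_{ik}$ containing $z$ ($E_z=E$ if $z\notin\Delta$)
\end{tabular}
\end{center}
Homology has coefficients in $\mathbb Z_2$. The constants $c,C$, and those implied by $O(\cdot)$, depend only on the masses, on $c_0$, on a lower bound for the distances from $a,b$ to $\Delta$, and on $C^2$ bounds for the $f_{ik}$ on a compact interval determined by these data. A subscript indicates further dependence.

\section{Geometry of the limit cone}\label{s2}

\subsection{Billiard lines and resonant pairs}\label{s21}

\begin{defn}
A curve $y:\R\to E$ is a \emph{billiard line} if
\begin{itemize}
\item[(B1)] $y$ is $1$-Lipschitz and $|y(t)|^2=1+t^2$;
\item[(B2)] for each $t_0$, the orthogonal projection of $y(t)$ onto $E_{y(t_0)}$ is affine in $t$ near $t_0$.
\end{itemize}
A pair $(a,b)\in S\times S$ is \emph{resonant} if some billiard line satisfies $y/|y|\to-a$ as $t\to-\infty$ and $y/|y|\to b$ as $t\to+\infty$.
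\end{defn}

\begin{lem}\label{polygon}
A billiard line is a unit speed polygon with isolated vertices, all lying in $\Delta$. At a vertex $z$, the jump of the velocity is orthogonal to $E_z$. The set $\cR$ of resonant pairs is compact.
\end{lem}

\begin{proof}
Fix $t_0$. Let $v$ be the velocity of the projection in (B2), and $y^\perp$ the component of $y$ orthogonal to $E_{y(t_0)}$. Near $t_0$, the function $|y^\perp|^2$ is a nonnegative polynomial of degree at most two. It vanishes at $t_0$ and its $t^2$-coefficient is $1-|v|^2$. Hence $|y^\perp|^2=(1-|v|^2)(t-t_0)^2$. Since also $|\dot y^\perp|^2\le1-|v|^2$, the curve $y^\perp$ is straight with speed $\sqrt{1-|v|^2}$ on each side of $t_0$. This proves the first two assertions.

It follows that $y/|y|$ has speed $(1+t^2)^{-1}$. So it converges as $t\to\pm\infty$, uniformly over all billiard lines. It remains to check that a locally uniform limit $y$ of billiard lines $y_j$ satisfies (B2). For $t$ in a fixed neighbourhood of $t_0$ and large $j$, we have $E_{y_j(t)}\supset E_{y(t_0)}$. Thus the projection of $y_j$ onto $E_{y(t_0)}$ is affine on that neighbourhood, and so is its limit.
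\end{proof}

\begin{lem}\label{null}
For every $a\in S^*$, the set of $b\in S^*$ with $(a,b)\in\cR$ has measure zero.
\end{lem}

\begin{proof}
Take a billiard line for such a pair. It avoids $\Delta$ for large $|t|$, so it has finitely many vertices $y_1,\dots,y_n$, with successive velocities $p_0=a,p_1,\dots,p_n=b$. If $n=0$, then $b=a$. There are countably many possible lists $E_l=E_{y_l}$, $1\le l\le n$, so we may fix one. For $z\in E_1\times\dots\times E_n$ and $b'\in S$ put
$$\Phi_{b'}(z)=\la a,z_1\ra+\sum_{l<n}|z_{l+1}-z_l|-\la b',z_n\ra,\qquad K=\{b'\in S:\Phi_{b'}\ge0\}.$$
The closed set $K$ depends only on $a$ and the list. By Lemma \ref{polygon},
$$\Phi_b(z)\ge\la p_0,z_1\ra+\sum_{l<n}\la p_l,z_{l+1}-z_l\ra-\la p_n,z_n\ra=\sum_{l\le n}\la p_{l-1}-p_l,z_l\ra=0,$$
with equality at $z=(y_1,\dots,y_n)$. Hence $b\in K$. Evaluating $\Phi_{b'}$ at this $z$ shows that $\la b'-b,y_n\ra\le0$ for all $b'\in K$. Now $y_n\in\Delta\setminus\{0\}$ is not parallel to $b\notin\Delta$. So $K$ has upper density at most $1/2$ at $b$. By the Lebesgue density theorem, such points of $K$ form a null set.
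\end{proof}

\subsection{Topology of short paths in $S^*$}

For a space $Y$ write $P_Y(t)=\sum_q t^q\dim H_q(Y)$, and let $\Omega Y$ be its based loop space. Let $F_n$ be the space of ordered configurations of $n$ distinct points in $\R^d$. For $d\ge3$ it is simply connected, has finite-dimensional total homology, and satisfies
\begin{equation}\label{series}
P_{\Omega F_n}(t)=\prod_{l=1}^{n-1}(1-l\,t^{d-2})^{-1};
\end{equation}
see \cite{FH,CG}. Note that $S^*\simeq M\simeq F_N$.

\begin{prop}\label{class}
For all $a,b\in S^*$ and $\Theta>0$ there is a class $u\in H_*(\cC)$ such that every cycle representing $u$ contains a path with $\ang(\gamma)>\Theta$.
\end{prop}

\begin{proof}
Let $\cP\simeq\Omega F_N$ be the space of continuous paths in $S^*$ from $-a$ to $b$. Put $t_*=(N-1)^{-1/(d-2)}$. By \eqref{series}, $P_{\cP}(t_*)=\infty$, while $P_{\Omega F_n}(t_*)<\infty$ for $n<N$.

\emph{Step 1. A cover of $S$.} Consider the hyperplanes of $E$ on which some coordinate of some $x_i-x_k$ vanishes. They form the reflection arrangement of a product of $d$ symmetric groups. So they triangulate $S$, and each $\Delta_{ik}\cap S$ is a subcomplex. Let $\St(\sigma)$ be the open star of a simplex $\sigma$. A nonempty intersection of open stars is an open star.

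Let $z$ be an interior point of $\sigma$. The open cone over $\St(\sigma)$ is star-shaped about $z$, and it meets only those $\Delta_{ik}$ that contain $z$. Homotheties centred at $z$ then give a weak homotopy equivalence
\begin{equation}\label{local}
\St(\sigma)\setminus\Delta\ \simeq\ E\setminus\bigcup_{\Delta_{ik}\ni z}\Delta_{ik}\ \simeq\ \prod_\nu F_{n_\nu}.
\end{equation}
Here the $n_\nu$ are the sizes of the clusters of coincident bodies in $z$. As $z\ne0$, all $n_\nu<N$.

\emph{Step 2. An open set of paths with little homology.} Divide $[0,1]$ into equal intervals $I_1,\dots,I_n$. Take $n$ so large that every $(1+\Theta)$-Lipschitz path in $S$ maps each $I_l$ into the open star of some vertex. Put
$$\cP(\sigma_1,\dots,\sigma_n)=\{s\in\cP: s(I_l)\subset\St(\sigma_l)\text{ for all }l\}.$$
If this open set is nonempty, evaluation at the division points fibres it over
$$\prod_{l<n}\big((\St(\sigma_l)\cap\St(\sigma_{l+1}))\setminus\Delta\big),\qquad\text{with fibre}\quad\prod_{l\le n}\Omega(\St(\sigma_l)\setminus\Delta).$$
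By \eqref{local} and the Serre spectral sequence, its Poincar\'e series converges at $t_*$.

Let $\mathcal U$ be the union of these finitely many sets. Their nonempty intersections have the same form, so the Mayer--Vietoris spectral sequence gives $P_{\mathcal U}(t_*)<\infty$. Consequently $H_*(\mathcal U)\to H_*(\cP)$ is not surjective.

\emph{Step 3. Reparametrisation.} For $\gamma\in\cC$ set
$$\tau_\gamma(t)=\frac{t+\ang(\gamma|_{[0,t]})}{1+\ang(\gamma)},\qquad \Psi(\gamma)=\frac{\gamma}{|\gamma|}\circ\tau_\gamma^{-1}.$$
The map $\Psi:\cC\to\cP$ is continuous and homotopic to $\gamma\mapsto\gamma/|\gamma|$, so it is a homotopy equivalence. If $\ang(\gamma)\le\Theta$, then $\Psi(\gamma)$ is $(1+\Theta)$-Lipschitz and lies in $\mathcal U$. Choose a homogeneous class $u$ such that $\Psi_*u$ is not in the image of $H_*(\mathcal U)$.
\end{proof}

\section{The Jacobi--Maupertuis manifold}\label{s3}

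The metric $g$ dominates the Euclidean one, and by (F1) its line element is at least $c\,|d\log r_{ik}|$ where $r_{ik}\le1$. Hence $(M,g)$ is complete. Its nonconstant geodesics, reparametrised so that $|\dot x|^2=1+2U$, are the solutions of \eqref{newton} of energy $1/2$. By (F1) and (F2),
\begin{equation}\label{basic}
1+2U(x)\ge c|x|^{-2},\qquad V\ge c_0U>0.
\end{equation}
Along a solution we have
\begin{equation}\label{virial}
\ell_g(x)=\int|\dot x|^2dt,\qquad \frac d{dt}\la x,\dot x\ra=|\dot x|^2-V=1+2U-V.
\end{equation}
When $r_{ik}\le1$, both $|\dot x|$ and $1/r_{ik}$ are at most $C\sqrt U$. Therefore
\begin{equation}\label{logr}
\Big|\frac d{dt}\log r_{ik}\Big|\le CV\qquad\text{whenever }r_{ik}\le1 .
\end{equation}

Fix $a,b\in S^*$. Choose $\theta_0>0$ so that the closed cones of angle $\theta_0$ about $-a$ and $b$ meet $\Delta$ only at $0$. On these cones, (F3) gives
\begin{equation}\label{cone}
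U+V\le C|x|^{-1},\qquad|\nabla U|+|\nabla V|\le C|x|^{-2}\qquad(|x|\ge1).
\end{equation}
For $R\ge1$ define
$$\ell_0(R)=2R+\int_1^R\big(U(\rho a)+U(\rho b)\big)d\rho,\qquad w(R)=\int_1^R\big(V(\rho a)+V(\rho b)\big)d\rho.$$
Both $U$ and $V$ are even, and $\frac d{d\rho}(\rho U(\rho b))=U(\rho b)-V(\rho b)$. Hence
\begin{equation}\label{lw}
\ell_0=2R+w+O(1),\qquad \ell_0-R\ell_0'=w+O(1),\qquad 0\le w(R)\le C\log R.
\end{equation}

\subsection{A key lemma: short paths do not twist}

Let $\gamma:[0,1]\to M$ be a $W^{1,2}$ path from $-Ra$ to $Rb$, with $R\ge1$. Let $r=\min|\gamma|=|\gamma(t_0)|$. Define the \emph{excess} $\xi$ of $\gamma$ and a radius $s_0$ by
$$\xi=\int|d\gamma|-2(R-r),\qquad s_0=\kappa(1+r+\xi),\qquad\text{where }\kappa=\max\{3,16\theta_0^{-2}\}.$$

\begin{lem}\label{twist}
The following hold for $t\ge t_0$, and symmetrically for $t\le t_0$ with $-a$ in place of $b$.
\begin{itemize}
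\item[\rm(i)] We have $|\gamma(t')|\ge|\gamma(t)|-\xi/2$ for $t'\ge t$. If $|\gamma(t)|\ge s_0$, then $\angle(\gamma(t),b)\le4\sqrt{\xi/|\gamma(t)|}\le\theta_0$.
\item[\rm(ii)] If $|\gamma(t)|=s\ge2s_0$, then
$$\int_{[t,1]}\frac{V\,|d\gamma|}{\sqrt{1+2U}}=\int_s^RV(\rho b)\,d\rho+O(1).$$
\end{itemize}
Suppose moreover that $\ell_g(\gamma)\le\ell_0(R)+A$ with $A\ge1$. Then
\begin{itemize}
\item[\rm(iii)] $\xi\le C(A+r)$;
\item[\rm(iv)] $\ang(\gamma)\le\Theta(A)$, where $\Theta(A)$ is independent of $\gamma$ and $R$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\rho=|\gamma|$. Put $d\xi=|d\gamma|-d\rho$ on $[t_0,1]$ and $d\xi=|d\gamma|+d\rho$ on $[0,t_0]$. This is a positive measure of total mass $\xi$. We work on $[t_0,1]$.

(i) A decrease of $\rho$ by $\delta$ uses mass at least $2\delta$, which gives the first claim. Suppose $\rho\ge m>0$ on $[t,1]$. Since $|d\gamma|^2-d\rho^2\le2\,d\xi\,|d\gamma|$, the Cauchy--Schwarz inequality yields
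\begin{equation}\label{angle}
\ang(\gamma|_{[t,1]})^2\le2\xi\int_{[t,1]}\frac{d\rho+d\xi}{\rho^2}\le2\xi\Big(\frac1m+\frac\xi{m^2}\Big).
\end{equation}
If $\rho(t)\ge s_0$, we may take $m=\rho(t)/2$. This proves (i). Together with \eqref{cone}, it gives
\begin{equation}\label{compare}
|U(\gamma)-U(\rho b)|+|V(\gamma)-V(\rho b)|\le C\sqrt{s_0}\,\rho^{-3/2}\qquad\text{wherever }\rho\ge s_0.
\end{equation}

(ii) On $[t,1]$ we have $\rho\ge s/2\ge s_0$. By \eqref{cone} and \eqref{compare}, the integrand equals
$$\big(V(\rho b)+O(\sqrt{s_0}\,\rho^{-3/2})\big)(d\rho+d\xi).$$
The term $V(\rho b)\,d\rho$ integrates to the main term. The other terms contribute $O(\sqrt{s_0/s}+\xi/s)=O(1)$.

(iii) At any point with $\rho\ge s_0$ we have $\sqrt{1+2U}-1\ge U(\rho b)-C\sqrt{s_0}\,\rho^{-3/2}$. Also $|d\gamma|\ge|d\rho|$. So on any subinterval of $[t_0,1]$ on which $\rho$ takes all values in $[s_0,R]$,
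\begin{equation}\label{gain}
\int\big(\sqrt{1+2U}-1\big)|d\gamma|\ge\int_1^RU(\rho b)\,d\rho-C\log s_0 .
\end{equation}
This is trivially true if $s_0>R$. Adding the two halves of $\gamma$, we obtain
$$\ell_0(R)+A\ge\ell_g(\gamma)\ge\ell_0(R)-2r+\xi-C\log\big(\kappa(1+r+\xi)\big),$$
and (iii) follows.

(iv) If $r\ge1$, apply \eqref{angle} with $m=r$ to both halves and use (iii). If $r<1$, cut $\gamma$ at the first and last times at which $\rho=1$. Now $s_0\le CA$, and \eqref{angle} with $m=1$ bounds the angular length of the two outer pieces. By \eqref{gain}, their total $g$-length is at least $\ell_0(R)-2-C\log s_0$. So the middle piece has $g$-length at most $C_A$. By \eqref{basic}, its angular length is at most $C_A$ as well.
\end{proof}

\section{Existence of min-max geodesic segments}\label{s4}

For $\gamma\in\cC$ and $R>1$ put
$$\cE_R(\gamma)=\int_0^1\big(1+2U(R\gamma)\big)|\gamma'|^2\,d\tau .$$
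Then $R^2\cE_R(\gamma)$ is the $g$-energy of the path $R\gamma$, which runs from $-Ra$ to $Rb$. In particular $\ell_g(R\gamma)\le R\sqrt{\cE_R(\gamma)}$, with equality at critical points.

Since $\cE_R$ is the energy of a complete metric, it satisfies the Palais--Smale condition for the associated complete Riemannian structure on $\cC$ \cite{Pa}. We use the standard deformation lemma that follows from this \cite[Chapter II]{St}. The set $K$ of critical points at a level $e$ is compact. For every neighbourhood $\mathcal N$ of $K$ there are $\varepsilon>0$ and a deformation of $\cC$ that does not increase $\cE_R$ and carries $\{\cE_R\le e+\varepsilon\}\setminus\mathcal N$ into $\{\cE_R\le e-\varepsilon\}$.

\subsection{The min-max value and its bounds}

Fix $A\ge1$. Let $u$ be the class given by Proposition \ref{class} for the number $\Theta(A)$ of Lemma \ref{twist}(iv). Define
$$\lambda(R)=\inf_{z\in u}\ \max_{\gamma\in|z|}\sqrt{\cE_R(\gamma)},$$
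where $z$ ranges over the singular cycles representing $u$ and $|z|$ is the support of $z$.

\begin{lem}\label{bounds}
There is $B\ge A$ such that $\ell_0(R)+A\le R\lambda(R)\le\ell_0(R)+B$ for all $R>1$.
\end{lem}

\begin{proof}
If the lower bound failed, Lemma \ref{twist}(iv) would give a cycle in $u$ all of whose paths have angular length at most $\Theta(A)$. This contradicts the choice of $u$.

For the upper bound, fix a cycle $z_0\in u$ and let $B$ be the maximum of $\sqrt{\cE_1}$ on $|z_0|$. To each path in $|z_0|$ attach the radial segments from $-Ra$ to $-a$ and from $b$ to $Rb$, run at constant $g$-speed. Since $\sqrt{1+2U}\le1+U$, their lengths $l_-$ and $l_+$ have sum at most $\ell_0(R)$. Allot time to the three pieces in the ratio $l_-:B:l_+$. The resulting paths have $g$-energy at most $(\ell_0(R)+B)^2$. After division by $R$ they form a cycle in $\cC$. It represents $u$, because its radial projection is that of $z_0$ with constant pieces attached.
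\end{proof}

\subsection{A min-max theorem with control of the virial}

We have
\begin{equation}\label{dR}
-\partial_R\cE_R(\gamma)=\frac2R\int_0^1V(R\gamma)|\gamma'|^2\,d\tau\ge0 .
\end{equation}
So $\lambda$ is nonincreasing, and hence differentiable almost everywhere.

\begin{lem}\label{struwe}
If $\lambda$ is differentiable at $R$, there is a solution $x$ of energy $1/2$ from $-Ra$ to $Rb$ with
$$\ell_g(x)=R\lambda(R),\qquad\int V(x)\,dt\le-R^2\lambda'(R).$$
\end{lem}

\begin{proof}
Put $e=\lambda^2$, and let $K$ be the critical set of $\cE_R$ at level $e(R)$. Take $\delta_n\downarrow0$ and cycles $z_n\in u$ on which $\cE_{R-\delta_n}\le e(R-\delta_n)+\delta_n^2$. Let
$$Z_n=\{\gamma\in|z_n|:\cE_R(\gamma)\ge e(R)-\delta_n^2\}.$$
On $|z_n|$ we have $\cE_R\le\cE_{R-\delta_n}\le e(R)+o(1)$. If a neighbourhood of $K$ missed $Z_n$ for arbitrarily large $n$, the deformation lemma would push such a cycle $z_n$ strictly below the level $e(R)$. This is impossible.

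Hence, along a subsequence, there are $\gamma_n\in Z_n$ converging in $W^{1,2}$ to some $\gamma\in K$. These paths stay in a compact subset of $M$, so
$$-\partial_R\cE_R(\gamma)=\lim_n\frac{\cE_{R-\delta_n}(\gamma_n)-\cE_R(\gamma_n)}{\delta_n}\le\lim_n\frac{e(R-\delta_n)-e(R)+2\delta_n^2}{\delta_n}=-2\lambda(R)\lambda'(R).$$
Let $x$ be the solution obtained by reparametrising $R\gamma$. Since $\sqrt{1+2U}\,|\gamma'|=\lambda(R)$, its time variable satisfies $dt=R|\gamma'|^2d\tau/\lambda(R)$. The conclusion now follows from \eqref{dR}.
\end{proof}

\begin{prop}\label{segments}
There are $R_j\to\infty$ and solutions $x_j:[T_j^-,T_j^+]\to M$ of energy $1/2$, from $-R_ja$ to $R_jb$, such that
\begin{align}
\ell_0(R_j)+A&\le\ell_g(x_j)\le\ell_0(R_j)+B,\label{len}\\
w(R_j)+A-C&\le\int V(x_j)\,dt\le w(R_j)+B+C.\label{vir}
\end{align}
The constant $C$ is independent of $A$ and $B$.
\end{prop}

\begin{proof}
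By Lemma \ref{bounds}, $\lambda(R)\to2$ as $R\to\infty$. Suppose that
$$-\lambda'>-(\ell_0/R)'+(B+1)R^{-2}$$
almost everywhere on some half-line $[R_0,\infty)$. Since $\lambda$ is monotone, integration gives $R_0\lambda(R_0)\ge\ell_0(R_0)+B+1$, contrary to Lemma \ref{bounds}. So there are points of differentiability $R_j\to\infty$ at which
$$-R^2\lambda'\le\ell_0-R\ell_0'+B+1.$$
Lemma \ref{struwe} and \eqref{lw} now give \eqref{len} and the upper bound in \eqref{vir}.

By \eqref{virial},
\begin{equation}\label{ends}
\ell_g(x_j)=\big[\la x_j,\dot x_j\ra\big]_{T_j^-}^{T_j^+}+\int V(x_j)\,dt .
\end{equation}
By \eqref{cone}, each of the two boundary terms has absolute value at most $R_j+C$. With \eqref{len} and \eqref{lw}, this gives the lower bound in \eqref{vir}.
\end{proof}

\section{Existence of min-max geodesic lines}\label{s5}

Let $x_j$ be as in Proposition \ref{segments}. Shift time so that $r_j=\min|x_j|=|x_j(0)|$. Let $\xi_j$ and $s_j$ be the numbers $\xi$ and $s_0$ of Lemma \ref{twist} for $x_j$. By \eqref{len} and Lemma \ref{twist}(iii),
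\begin{equation}\label{sj}
\xi_j\le s_j\le C(B+r_j).
\end{equation}
For $2s_j\le s\le R_j$, let $I_j(s)=[t_j^-(s),t_j^+(s)]$ be the interval around $0$ that ends at the first times, backward and forward, at which $|x_j|=s$. Subtract the two tails from \eqref{vir}, using Lemma \ref{twist}(ii). This gives
\begin{equation}\label{inner}
w(s)+A-C\le\int_{I_j(s)}V(x_j)\,dt\le w(s)+B+C .
\end{equation}
Each half of $x_j|_{I_j(s)}$ has Euclidean length between $s-r_j$ and $s-r_j+\xi_j$, and $1\le|\dot x_j|\le1+U$. By \eqref{basic}, \eqref{lw} and \eqref{inner}, it follows that
\begin{equation}\label{times}
s-r_j-C_B\log s\le|t_j^\pm(s)|\le s+\xi_j .
\end{equation}

\subsection{Uniform estimate for the distance to the origin}

\begin{lem}\label{unif}
If $(a,b)\notin\cR$, then $\sup_jr_j<\infty$.
\end{lem}

\begin{proof}
We first show that $r_j/R_j\to0$. Put $D_j=\la x_j,\dot x_j\ra$. By \eqref{len}, \eqref{vir}, \eqref{ends} and \eqref{lw},
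$$D_j(T_j^+)-D_j(T_j^-)\ge2R_j-C_B.$$
Since $|D_j(T_j^\pm)|\le R_j+C$, we get $D_j(T_j^\pm)=\pm R_j+O_B(1)$. In particular, for large $j$ the minimum of $|x_j|$ is interior, and $D_j(0)=0$. By \eqref{virial}, \eqref{basic} and \eqref{vir}, we have $D_j(t)=t+O_B(\log R_j)$ throughout. Thus $T_j^+=R_j+O_B(\log R_j)$, and
$$R_j^2=r_j^2+2\int_0^{T_j^+}D_j\,dt=r_j^2+R_j^2+O_B(R_j\log R_j).$$
Hence $r_j/R_j\to0$.

Now suppose that $r_j\to\infty$ along a subsequence, and set $y_j(t)=x_j(r_jt)/r_j$. By \eqref{sj}, we can apply \eqref{inner} and \eqref{times} with $s=\sigma r_j$, for any fixed large $\sigma$ and all large $j$. Since $w(\sigma r_j)=o(r_j)$, we obtain
$$(U+V)\big(x_j(r_j\,\cdot)\big)\to0\quad\text{in }L^1_{\rm loc}(\R).$$
By the energy relation and \eqref{virial}, both $|\dot y_j|^2$ and $\frac12(|y_j|^2)''$ tend to $1$ in $L^1_{\rm loc}$. Also $|y_j(0)|=1$ and $(|y_j|^2)'(0)=0$. So a subsequence converges locally uniformly to a curve $y$ satisfying (B1).

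To check (B2), fix $t_0$ and put $z=y(t_0)$. If $z\in\Delta_{ik}$, the gradient of $f_{ik}(r_{ik})$ is orthogonal to $\Delta_{ik}\supset E_z$. For all other pairs, $r_{ik}(x_j(r_jt))$ is at least a fixed multiple of $r_j$ when $t$ is near $t_0$. By (F3), the projection of $\ddot y_j$ onto $E_z$ therefore tends to zero uniformly near $t_0$. Thus $y$ is a billiard line.

Finally, Lemma \ref{twist}(i) and \eqref{sj} give $\angle(y(t),b)\le C|y(t)|^{-1/2}$ for large $t$. The same holds for $-a$ as $t\to-\infty$. So $(a,b)$ is resonant, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (i) is Lemma \ref{null}, and $\cR$ is closed by Lemma \ref{polygon}. It remains to prove (ii). Let $(a,b)\notin\cR$. By Lemma \ref{unif} and \eqref{sj}, the sequences $r_j$, $\xi_j$ and $s_j$ are bounded.

\emph{Step 1. Convergence.} Fix a large $s$. On $I_j(s)$ we have $|x_j|\le s$. At the endpoints of $I_j(s)$, all mutual distances are at least $cs$ by Lemma \ref{twist}(i). By \eqref{logr} and \eqref{inner}, they are bounded below on all of $I_j(s)$, uniformly in $j$. So these arcs lie in a fixed compact subset of $M$, and their velocities are bounded. By \eqref{times}, the intervals $I_j(s)$ exhaust $\R$ as $s\to\infty$, uniformly for large $j$. Hence a subsequence converges in $C^2_{\rm loc}$ to a solution $x:\R\to M$ of energy $1/2$.

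\emph{Step 2. The asymptotic velocities.} Since $|\dot x_j|\ge1$, the definition of the excess gives $|x_j(t)|\ge|t|-\xi_j$. Thus $|x(t)|\ge|t|-\sup_j\xi_j$, and Lemma \ref{twist}(i) gives $x/|x|\to b$ as $t\to+\infty$. By \eqref{cone}, $|\ddot x|$ is at most a constant times $t^{-2}$ for large $t$. So $\dot x$ has a limit. This limit is a unit vector and a positive multiple of $b$, hence equals $b$. In the same way $x/|x|\to-a$ and $\dot x\to a$ as $t\to-\infty$.

\emph{Step 3. Infinitely many solutions.} Define
$$W(x)=\limsup_{s\to\infty}\Big(\int_{\{t:\,|x(t)|\le s\}}V(x)\,dt-w(s)\Big).$$
This number is invariant under time translation. The lower bound in \eqref{inner} gives $W(x)\ge A-C$. By Lemma \ref{twist}(i), for large $s$ the compact set $\{t:|x(t)|\le s\}$ lies in $I_j(2s)$ for all large $j$. Since $w(2s)\le w(s)+C$, the upper bound in \eqref{inner} gives $W(x)<\infty$.

The number $A$ was arbitrary and $C$ does not depend on it. So $W$ takes infinitely many values on the solutions that scatter $a$ to $b$. \qed

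\subsection{Proof of Theorem \ref{weak}}

By homogeneity we may take $h=1/2$. By compactness it suffices to treat the pairs in a small neighbourhood of a fixed $(a_0,b_0)\in S^*\times S^*$.

Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $3/2\le\alpha<2$ put
$$\delta=2^{-1/(2-\alpha)},\qquad\tilde f_{ik}(r)=m_im_k\big(r^{-\alpha}+\chi(r/\delta)\,r^{-2}\big).$$
On $[\delta,1]$ we have $r^{-\alpha}\ge r^{-2}/2$. So the $\tilde f_{ik}$ satisfy (F1)--(F3) with $c_0$ independent of $\alpha$. They agree with $m_im_kr^{-\alpha}$ for $r\ge2\delta$, and $\delta\to0$ as $\alpha\to2$. Consequently the constants $C$ and $\Theta(1)$ for this potential are uniform for $\alpha$ near $2$ and $(a,b)$ near $(a_0,b_0)$.

Apply Proposition \ref{class} at $(a_0,b_0)$ with $\Theta=\Theta(1)+2$, and fix a cycle representing the resulting class. Transport it to $(a,b)$ by attaching arcs in $S^*$ of length at most $1$ at both ends. The transported class cannot be represented by paths of angular length at most $\Theta(1)$, so it can be used in Section \ref{s4} with $A=1$. The transported cycles have bounded speed in $L^2$ and stay in a fixed compact subset of $M$. Hence $B$ is uniform too. Since $\alpha\ge3/2$, the function $w$ is uniformly bounded.

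For $(a,b)\notin\cR$, the proof of Theorem \ref{main} gives a solution $x$ for the modified potential that scatters $a$ to $b$. By \eqref{vir} and Fatou's lemma,
$$\int_\R V(x)\,dt\le C_1,$$
with $C_1$ independent of $\alpha$ and $(a,b)$. All mutual distances tend to infinity at both ends, so \eqref{logr} gives $r_{ik}\ge e^{-CC_1}$ along $x$. For $\alpha$ close enough to $2$ this exceeds $2\delta$. Then $x$ solves the unmodified equation. \qed

\end{document}
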